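\documentclass{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\M}{\mathrm M}
\newcommand{\B}{\widetilde{\mathrm B}_0}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\gamma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}

\title[Schur multiplier exponents]{Schur multiplier exponents of finite $p$-groups: a sharper bound and unbounded ratios}
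\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Schur exponent problem compares the exponent of a finite group $G$ with that of its Schur multiplier $\M(G)$. We prove that, for every prime $p$ and every finite $p$-group $G$ of nilpotency class $c\ge1$,
\[
  \exp\M(G)\mid p^{\lfloor\log_p((c+1)/2)\rfloor}\exp G .
\]
This improves the bounds of Xing--Zheng and of Komma--Thomas. The same bound holds for the exterior square $G\wedge G$, and for $p\ge5$ it is attained there at the critical class $2p-1$, as predicted by Vaughan-Lee.

We also show that the dependence on $c$ cannot be removed. For every prime $p$ and every $k$, there is a four-generator finite $p$-group $G$ whose Schur and Bogomolov multipliers have exponent divisible by $p^k\exp G$. This disproves the conjecture $\exp\M(G)\mid p\exp G$ of Antony, Komma and Thomas, and Moravec's Bogomolov multiplier exponent conjecture.
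\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The Schur multiplier $\M(G)=H_2(G,\Z)$ governs the central extensions and the projective representations of a finite group $G$. The Schur exponent conjecture predicted that
\[
   \exp\M(G)\mid\exp G .
\]
Bayes, Kautsky and Wamsley \cite{BKW} found a counterexample of exponent $4$, and Vaughan-Lee \cite{VL1} found counterexamples of exponents $5$ and $9$. These $p$-groups were handled by computer, and each satisfies $\exp\M(G)=p\exp G$. Antony, Komma and Thomas conjectured that $\exp\M(G)\mid p\exp G$ for all finite $p$-groups; see \cite[Conjecture~3]{Thomas} and \cite[Conjecture~1]{KT}.

Moravec \cite{Moravec2007} showed that $\exp\M(G)$ is bounded in terms of $\exp G$. Explicit estimates usually involve a further invariant, such as the nilpotency class $c$; see \cite{Ellis,Sambonet}. For odd $p$, the strongest general estimates in terms of $c$ that we know are
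\[
   \exp\M(G)\mid p^{\lceil\log_p(c+1)\rceil-1}\exp G
   \qquad\text{and}\qquad
   \exp\M(G)\mid(\exp G)^{1+\left\lceil\log_p\frac{c+1}{2p-1}\right\rceil}.
\]
The first is due to Komma and Thomas \cite[Corollary~3.2]{KT}. The second is due to Xing and Zheng \cite[Theorem~1.1]{XZ}, and it gives the Schur exponent conjecture for $c\le2p-2$. Neither implies the other. This leads to the following question.

\begin{question}
How large can $\exp\M(G)/\exp G$ be for a finite $p$-group $G$ of class $c$? For fixed $p$, is it bounded independently of $c$?
\end{question}

Our first result improves both estimates, and it includes the prime $2$. We write $\B(G)$ for the Bogomolov multiplier, which is a quotient of $\M(G)$.

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $G$ be a finite $p$-group of class $c\ge1$.
\begin{enumerate}
\item For $X\in\{\M(G),G\wedge G\}$, and also for $X=G\otimes G$ when $p$ is odd,
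\[
   \exp X\mid p^{\left\lfloor\log_p\frac{c+1}{2}\right\rfloor}\exp G .
\]
\item If $c\ge2$, then $\exp\B(G)\mid p^{\lfloor\log_p(c/2)\rfloor}\exp G$.
\end{enumerate}
\end{theorem}

For example, $\exp\M(G)\mid p\exp G$ whenever $c\le2p^2-2$. Table~\ref{tab:comparison} compares the three bounds. We deduce Theorem~\ref{thm:main} from a statement about the lower central series, whose case $j=1$ sharpens \cite[Theorem~1.2]{XZ} and \cite[Theorem~3.1]{KT}.

\begin{theorem}\label{thm:higher}
Let $1\to N\to G\to Q\to1$ be an extension of finite $p$-groups with $N\le Z_s(G)$, where $s\ge1$, and let $c=\cl(Q)$. Then, for $1\le j\le c$,
\[
   \exp\g_{s+j}(G)\mid p^{\left\lfloor\log_p\frac{c+1}{j+1}\right\rfloor}\exp Q .
\]
\end{theorem}

The extra factor $p$ in Theorem~\ref{thm:main}(1) first appears at $c=2p-1$. Vaughan-Lee \cite[Theorems~9 and~10]{VL2} showed that it is needed there for the exterior square when $p=5$ or $7$, and he expected the same for larger primes. We confirm this.

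\begin{theorem}\label{thm:critical}
Let $p\ge5$ be a prime and let $q>1$ be a power of $p$. There is a finite $p$-group $H=\langle a,b\rangle$ of class $2p$ such that $\exp(H/Z(H))=q$ and $[a,b]$ has order $pq$. The group $G=H/Z(H)$ has class $2p-1$, and
\[
   \exp(G\wedge G)=\exp(G\otimes G)=p\exp G .
\]
\end{theorem}

Finally, we answer the second part of the question in the negative.

\begin{theorem}\label{thm:unbounded}
For every prime $p$ and every $k\ge1$, there is a four-generator finite $p$-group $G$ such that
\[
   p^k\exp G\mid\exp\B(G),\qquad\text{and hence}\qquad p^k\exp G\mid\exp\M(G).
\]
\end{theorem}

Thus the conjecture of Antony, Komma and Thomas fails at every prime. So does Moravec's conjecture that $\exp\B(G)\mid\exp G$ \cite[Conjecture~1.3]{Moravec2019}. For $p\ge7$ we know of no earlier $p$-group that violates even the original Schur exponent conjecture.

Three problems are not settled here. We obtain no useful bound on the class in Theorem~\ref{thm:unbounded}, so the true growth of the ratio in $c$ remains unknown. Theorem~\ref{thm:critical} concerns $G\wedge G$, and it does not prove Havas' conjecture \cite[Section~5]{VL1} on the multiplier itself at class $2p-1$. Nor do our examples decide whether $\exp\M(G)$ always divides $(\exp G)^2$.

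Section~\ref{sec:preliminaries} recalls the standard facts that we need. Sections~\ref{sec:central} and~\ref{sec:higher} prove Theorem~\ref{thm:higher} for $s=1$ and for general $s$, and Section~\ref{sec:multiplier} derives Theorem~\ref{thm:main}. Section~\ref{sec:critical} proves Theorem~\ref{thm:critical}. Section~\ref{sec:unbounded} proves Theorem~\ref{thm:unbounded} and depends only on Section~\ref{sec:preliminaries}.

\section{Notation and preliminary results}\label{sec:preliminaries}

\subsection{Commutators and group rings}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The terms of the lower and upper central series are $\g_i(G)$ and $Z_i(G)$, the Frattini subgroup is $\Phi(G)$, and $G^q$ is the subgroup generated by the $q$-th powers.

\begin{proposition}[Magnus; {\cite[Chapter~5]{MKS}}]\label{prop:magnus}
Let $F$ be free on $x_1,\dots,x_d$, let $I$ be the augmentation ideal of $\Z F$, and let $m\ge1$. Then $\Z F/I^m$ is the free associative ring on the elements $X_i=x_i-1$, modulo the monomials of degree at least $m$. Moreover, $\g_m(F)=F\cap(1+I^m)$.
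\end{proposition}

\begin{lemma}[{\cite[Theorem~2.4]{FGJ}}]\label{lem:fgj}
If $A$ is a normal subgroup of a finite $p$-group $G$, then
\[
   [A,G]^{p^n}\le[A^{p^n},G]\prod_{r=1}^{n}[G,{}_{p^r}A]^{p^{n-r}},
\]
where $[G,{}_mA]=[G,A,\dots,A]$ with $m$ copies of $A$.
\end{lemma}

\subsection{Multipliers and covers}

Let $G=F/R$ be a free presentation of a finite group, and let $R_0$ be the subgroup generated by the commutators $[x,y]$, with $x,y\in F$, that lie in $R$. We use the standard descriptions
\[
   G\wedge G\cong F'/[F,R],\qquad
   \M(G)\cong(F'\cap R)/[F,R],\qquad
   \B(G)\cong(F'\cap R)/R_0 ;
\]
see \cite{BJR,JM,Karpilovsky}.

\begin{lemma}\label{lem:quotients}
Let $1\to N\to H\to G\to1$ be a central extension of finite groups. Then $H'$ is a quotient of $G\wedge G$. If $N$ contains no nontrivial commutator of $H$, then $N\cap H'$ is a quotient of $\B(G)$.
\end{lemma}

\begin{proof}
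Write $H=F/S$ and $N=R/S$. Then $[F,R]\le S$, and under the second hypothesis $R_0\le S$. The groups $F'$ and $F'\cap R$ map onto $H'$ and $N\cap H'$.
\end{proof}

\begin{proposition}\label{prop:covers}
Let $G$ be a finite $p$-group.
\begin{enumerate}
\item A Schur cover $\widetilde G$ is a finite $p$-group and a central extension of $G$, and $\M(G)\le\widetilde G'\cong G\wedge G$ \cite{BJR,Karpilovsky}.
\item A commutativity preserving cover $G^*$ is a finite $p$-group with $\B(G)\le(G^*)'$ and $G^*/Z(G^*)\cong G/Z(G)$, and such a cover exists \cite{JM}; see also \cite[Section~2.4]{XZ}.
\item If $p$ is odd, then $G\otimes G$ is the direct product of $G\wedge G$ and a group isomorphic to a subgroup of $G^{\mathrm{ab}}\otimes G^{\mathrm{ab}}$ \cite[Theorem~1.3]{BFM}.
\end{enumerate}
\end{proposition}

\subsection{Surface groups and approximation}\label{subsec:surface}

By a \emph{surface group} we mean the pro-$p$ completion $U$ of $\pi_1(\Sigma)$, where $\Sigma$ is a closed orientable surface of genus $m\ge2$. It has the pro-$p$ presentation
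\begin{equation}\label{eq:surface}
   U=\langle a_1,b_1,\dots,a_m,b_m\mid[a_1,b_1]\cdots[a_m,b_m]=1\rangle .
\end{equation}
We use the following standard facts; see \cite[Section~3.1]{RZ} and \cite[Chapter~6]{FM}.
\begin{enumerate}
\item[(S1)] An open subgroup $V$ of $U$ is the surface group of the corresponding finite cover of $\Sigma$. In particular, $V^{\mathrm{ab}}$ is a free $\Z_p$-module of finite rank at least $4$.
\item[(S2)] Call $\chi:U\to\Z_p$ \emph{primitive} if it is induced by a surjection $\pi_1(\Sigma)\to\Z$. The generators in \eqref{eq:surface} can then be \emph{adapted} to $\chi$, meaning that $\chi(a_1)=1$ and that $\chi$ vanishes on the other generators. In that case $\langle\chi\cup\eta,[\Sigma]\rangle=\pm\eta(b_1)$ for all $\eta\in H^1(\Sigma,\F_p)$. Every open subgroup of index $p$ equals $\chi^{-1}(p\Z_p)$ for some primitive $\chi$.
\end{enumerate}

\begin{proposition}[Kaplansky \cite{Kaplansky}]\label{prop:kaplansky}
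Let $K$ be a field with a nonarchimedean absolute value, and let $Y$ be a compact Hausdorff space. A $K$-algebra of continuous functions $Y\to K$ that contains the constants and separates points is uniformly dense in the algebra of all continuous functions $Y\to K$.
\end{proposition}

\section{The central-factor theorem}\label{sec:central}

The proofs in \cite{KT,XZ} rest on commutator collection. We instead extend the $q$-th power map linearly to a group ring and apply it to a logarithm. In this section $F$ is a free group of finite rank, $I$ is the augmentation ideal of $\Z F$, and $[A,A]$ denotes the additive span of the elements $xy-yx$ of a ring $A$.

\subsection{The power map}

Part (3) of the next lemma uses the classical device of deleting variables from a word; compare \cite{Higman}.

\begin{lemma}\label{lem:power-map}
Let $H$ be a group with $\cl(H)\le n$ and $H^q\le Z(H)$, and let $\pi:F\to H$ be a homomorphism. Write $Z(H)$ additively, and let $f:\Z F\to Z(H)$ be the additive map with $f(g)=\pi(g)^q$ for $g\in F$. Then:
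\begin{enumerate}
\item $f(g-1)=f(g)$ and $f((g-1)^i)=0$ for all $g\in F$ and $i\ge2$;
\item $f$ vanishes on $[\Z F,\Z F]$;
\item $f$ vanishes on $I^{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $f(g^r)=rf(g)$ is linear in $r$. For (2), the elements $\pi(gh)^q$ and $\pi(hg)^q$ are conjugate and central, so they are equal.

For (3), put $m=n+1$. The ideal $I^m$ is additively spanned by the products $(g_1-1)\cdots(g_m-1)$. For $S\subseteq\{1,\dots,m\}$, let $g_S$ be the product of the $g_i$ with $i\in S$, in increasing order. We must show that
\begin{equation}\label{eq:alternating}
   \sum_S(-1)^{m-|S|}f(g_S)=0 .
\end{equation}
In the free group $F_m$ on $x_1,\dots,x_m$, let $d_i$ be the endomorphism that kills $x_i$ and fixes the other generators. Define
\[
   w_0=(x_1\cdots x_m)^q,\qquad w_i=w_{i-1}\,d_i(w_{i-1})^{-1}\quad(1\le i\le m).
\]
Then $w_m$ is the product, in some order, of the elements $(x_S^q)^{(-1)^{m-|S|}}$, one for each $S$. The $d_i$ are commuting idempotents, so induction gives $d_j(w_i)=1$ for $j\le i$. Hence every monomial in the Magnus expansion of $w_m-1$ involves all $m$ variables, and $w_m\in\g_m(F_m)$ by Proposition~\ref{prop:magnus}. Substituting $\pi(g_i)$ for $x_i$ gives \eqref{eq:alternating}, since $\g_m(H)=1$.
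\end{proof}

\subsection{Logarithms modulo commutators}

The logarithm becomes additive modulo ring commutators. This fact also underlies the group logarithm of Oliver and Taylor \cite{Oliver}.

\begin{lemma}\label{lem:logarithm}
Let $2\le j\le n$, let $r=\lfloor n/j\rfloor$, and let $\ell=\lcm(1,\dots,r)$. For every $g\in\g_j(F)$,
\[
   \sum_{i=1}^{r}(-1)^{i-1}\frac{\ell}{i}\,(g-1)^i\in[\Z F,\Z F]+I^{n+1}.
\]
\end{lemma}

\begin{proof}
Let $A=\Z F/I^{n+1}$ and $A_\Q=A\otimes\Q$. By Proposition~\ref{prop:magnus}, $A$ has a $\Z$-basis of words, and $[A,A]$ is spanned by the differences between words and their cyclic rotations. Thus $A/[A,A]$ is free abelian on the rotation classes of words. In particular,
\[
   A\cap[A_\Q,A_\Q]=[A,A].
\]
The Baker--Campbell--Hausdorff formula shows that $\log$ induces a homomorphism from $F$ to the abelian group $A_\Q/[A_\Q,A_\Q]$. As $g\in F'$, we get $\log g\in[A_\Q,A_\Q]$. Moreover $g-1\in I^j$, so $(g-1)^i=0$ in $A$ for $i>r$. The image in $A$ of the stated sum is therefore $\ell\log g$, and it lies in $A\cap[A_\Q,A_\Q]$.
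\end{proof}

\begin{theorem}\label{thm:central}
Let $H$ be a finitely generated group with $\cl(H)\le n$ and $H^q\le Z(H)$. Then, for $2\le j\le n$,
\[
   \exp\g_j(H)\mid q\cdot\lcm(1,\dots,\lfloor n/j\rfloor).
\]
If $H$ is a finite $p$-group, then $\exp\g_j(H)\mid p^{\lfloor\log_p(n/j)\rfloor}q$.
\end{theorem}

\begin{proof}
Choose a surjection $\pi:F\to H$ and let $g\in\g_j(F)$. Apply the map $f$ of Lemma~\ref{lem:power-map} to the sum in Lemma~\ref{lem:logarithm}. The result is $\ell f(g)$ by part (1), and it is $0$ by parts (2) and (3). Hence $\pi(g)^{q\ell}=1$. The last assertion follows because the $p$-part of $\ell$ is the largest power of $p$ not exceeding $n/j$.
\end{proof}

\section{Higher central factors}\label{sec:higher}

We pass from $Z(G)$ to $Z_s(G)$ by a descending induction of the kind used in \cite[Theorem~3.1]{KT} and \cite[Section~5]{XZ}.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
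Fix $c$ and $q=\exp Q$, and put
\[
   q_j=p^{\left\lfloor\log_p\frac{c+1}{j+1}\right\rfloor}q\qquad(1\le j\le c).
\]
We prove by induction on $s$ that $\exp\g_{s+j}(G)\mid q_j$ for every finite $p$-group $G$ such that $G/Z_s(G)$ has class at most $c$ and exponent dividing $q$. Such a group satisfies $\g_{s+c+1}(G)=1$. The case $s=1$ is therefore Theorem~\ref{thm:central} with $n=c+1$.

Let $s\ge2$. We argue by descending induction on $j$. Put $A=\g_{s+j-1}(G)$ and write $q_j=p^n$. The case $s-1$, applied to $G/Z(G)$, gives $A^{p^n}\le Z(G)$. By Lemma~\ref{lem:fgj},
\[
   \g_{s+j}(G)^{p^n}\le\prod_{r=1}^n\g_{s+j_r}(G)^{p^{n-r}},
   \qquad\text{where } s+j_r=p^r(s+j-1)+1 .
\]
We have
\[
   j_r+1=p^r(j+1)+(p^r-1)(s-2)\ge p^r(j+1).
\]
If $j_r>c$, then $\g_{s+j_r}(G)=1$. Otherwise $j<j_r\le c$ and $q_{j_r}\mid p^{n-r}$, so the $r$-th factor is trivial by the descending induction. Hence $\g_{s+j}(G)^{q_j}=1$.
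\end{proof}

\section{Consequences for multipliers, exterior squares and tensor squares}\label{sec:multiplier}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:higher} with $s=j=1$ to a Schur cover $\widetilde G\to G$. By Proposition~\ref{prop:covers}(1), this gives the bound for $G\wedge G$ and $\M(G)$. The bound for $G\otimes G$ then follows from Proposition~\ref{prop:covers}(3). For part (2), apply the same theorem to $G^*\to G^*/Z(G^*)$. By Proposition~\ref{prop:covers}(2), this quotient has class $c-1$ and exponent dividing $\exp G$, and $\B(G)\le(G^*)'$.
\end{proof}

\begin{remark}
Let $p$ be odd, let $\exp G=p^e$, and let $k\ge0$. Table~\ref{tab:comparison} lists the classes for which each result gives $\exp\M(G)\mid p^k\exp G$. Our range contains the other two, and it is strictly larger than both for every $k\ge1$. For instance, if $\exp G=5^3$ and $c=48$, the three results bound $\exp\M(G)$ by $5^5$, $5^9$ and $5^4$, respectively. For $p=2,3$ and a few small classes, the computer-assisted results of \cite[Theorems~7 and~8]{VL2} remain stronger.

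\begin{table}[ht]
\centering
\caption{Classes for which $\exp\M(G)\mid p^k\exp G$, where $\exp G=p^e$}
\label{tab:comparison}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}ll@{}}
\toprule
Source & Range\\
\midrule
Komma--Thomas \cite[Corollary~3.2]{KT} & $c\le p^{k+1}-1$\\
Xing--Zheng \cite[Theorem~1.1]{XZ} & $c\le(2p-1)p^{\lfloor k/e\rfloor}-1$\\
Theorem~\ref{thm:main} & $c\le2p^{k+1}-2$\\
\bottomrule
\end{tabular}
\end{table}
\end{remark}

\section{The critical class \texorpdfstring{$2p-1$}{2p-1}}\label{sec:critical}

In this section $p\ge5$. We construct an algebra of $p\times p$ matrices in which the Cayley--Hamilton theorem makes all $p$-th powers central. The construction is similar in spirit to Kuzmin's lower bound in the Nagata--Higman theorem \cite{Kuzmin}.

\subsection{A product in the coinvariant algebra}

Let $\cC_n$ be the quotient of $\F_p[u_1,\dots,u_n]$ by the ideal generated by the symmetric polynomials without constant term. Put
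\[
   \pi_n=(u_1-u_2)(u_2-u_3)\cdots(u_{n-1}-u_n),\qquad \Delta_n=\pi_n\cdot(u_n-u_1).
\]

\begin{lemma}\label{lem:cycle}
For every $n\ge3$, the image of $\Delta_n$ in $\cC_n$ is nonzero.
\end{lemma}

\begin{proof}
Let $\int_n$ be the linear form that sends $u_{\sigma(1)}^{n-1}u_{\sigma(2)}^{n-2}\cdots u_{\sigma(n-1)}$ to $\sgn\sigma$ for $\sigma\in S_n$, and all other monomials to $0$. For $h$ homogeneous of degree $\binom n2$,
\[
   \sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma h=\Bigl(\int_nh\Bigr)\prod_{i<j}(u_i-u_j).
\]
Antisymmetrization is linear over symmetric polynomials and kills all polynomials of smaller degree. Hence $\int_n$ factors through $\cC_n$. Its value on $\prod_{i<j}(u_i-u_j)$ is $n!$. Since $\Delta_n$ divides this product and $p\ge5$, the lemma holds for $n=3,4$.

From $\pi_3=u_1u_2-u_1u_3-u_2^2+u_2u_3$ we obtain
\begin{equation}\label{eq:three}
   \int_3u_1\pi_3=3,\qquad\int_3u_3\pi_3=-3 .
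\end{equation}
Setting $u_5=0$ defines a homomorphism $\cC_5\to\cC_4$ that sends $\Delta_5$ to $-u_1u_4\pi_4$. We have
\[
   u_1^2u_4\pi_4=u_1^3u_4\,\pi_3(u_2,u_3,u_4)-u_1^2u_2u_4\,\pi_3(u_2,u_3,u_4).
\]
No variable has exponent $3$ in the second term. Thus $\int_4u_1^2u_4\pi_4=-3\ne0$ by \eqref{eq:three}, which settles $n=5$.

Finally, write $v_i=u_{n+i}$ for $i=1,2,3$. There is a natural homomorphism $\cC_{n+3}\to\cC_n\otimes\cC_3$, and
\[
   \Delta_{n+3}=\pi_n\cdot\pi_3(v_1,v_2,v_3)\cdot(u_n-v_1)(v_3-u_1).
\]
The part of $(u_n-v_1)(v_3-u_1)$ of degree one in the $v_i$ is $u_nv_3+u_1v_1$. By \eqref{eq:three}, the map $\mathrm{id}\otimes\int_3$ sends $\Delta_{n+3}$ to $-3\Delta_n$. The lemma follows by induction.
\end{proof}

\subsection{A two-generator construction}

Let $T$ be the free associative ring $\Z\langle x,u\rangle$ modulo the monomials of degree greater than $2p$, and let $T_+$ be the ideal generated by $x$ and $u$. Give $t$ degree one, and let $S$ be the quotient of $\cC_p[t]$ by $t^{p+1}$ and by the homogeneous elements of degree greater than $2p$. Define $\rho:T\to\operatorname{Mat}_p(S)$ by
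\[
   \rho(u)=\operatorname{diag}(u_1,\dots,u_p),\qquad \rho(x)=t\sum_{i\in\Z/p}E_{i,i+1},
\]
where the $E_{i,j}$ are the matrix units.

\begin{lemma}\label{lem:matrices}
Let $y\in T_+$. Then $\rho(y)^p$ commutes with $\rho(T)$, and $\rho(y)^{2p}=0$. Moreover, $\rho(xu-ux)^p\ne0$.
\end{lemma}

\begin{proof}
Put $Y=\rho(y)$. For $0\le d<p$, the entry of $Y$ in position $(i,i+d)$ is divisible by $t^d$. Its diagonal entries are congruent modulo $t^p$ to $h(u_1),\dots,h(u_p)$, for some polynomial $h$ without constant term.

For a nonidentity permutation $\sigma$ of $\Z/p$, the least nonnegative residues of the differences $\sigma(i)-i$ add up to a positive multiple of $p$. Consequently
\[
   \det(Z-Y)\equiv\prod_{i=1}^p\bigl(Z-h(u_i)\bigr)=Z^p\pmod{t^p},
\]
where the equality holds by the definition of $\cC_p$. The Cayley--Hamilton theorem gives $Y^p=t^p\,\Xi(Y)$ with $\Xi\in S[Z]$. All matrices in $\rho(T)$ are diagonal modulo $t$, and $t^{p+1}=0$. This proves the first two assertions.

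Finally, $\rho(xu-ux)=t\sum_i(u_{i+1}-u_i)E_{i,i+1}$. Its $p$-th power is the scalar $-t^p\Delta_p$. This has degree $2p$, so it is nonzero in $S$ by Lemma~\ref{lem:cycle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Let $J=\ker\rho$ and $\overline T=T/(q/p)J$. Since $p\in J$, the ring $\overline T$ is annihilated by $q$ and is finite. Let $H$ be the group of units generated by the images of $a=1+x$ and $b=1+u$. As $T_+^{2p+1}=0$, it is a finite $p$-group of class at most $2p$.

Let $y\in T_+$. The identity $\binom qi=\frac qi\binom{q-1}{i-1}$ shows that $q\mid\binom qi$ when $p\nmid i$, and that $q/p$ divides $\binom q{2p}$. It also gives $\binom qp\equiv q/p\pmod q$, because $\binom{q-1}{p-1}\equiv1\pmod p$. Since $y^{2p}\in J$, we obtain
\begin{equation}\label{eq:q-power}
   (1+y)^q=1+\frac qp\,y^p\qquad\text{in }\overline T .
\end{equation}
By Lemma~\ref{lem:matrices}, $y^p$ is central modulo $J$. Hence $H^q\le Z(H)$.

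For $y=[a,b]-1$ we have $y^p=(xu-ux)^p\notin J$. The additive group of $T$ is torsion-free, so $(q/p)y^p\notin(q/p)J$. Thus $[a,b]^q\ne1$ by \eqref{eq:q-power}.

Let $G=H/Z(H)$ and $c=\cl(G)\le2p-1$. Then $\exp G\mid q$. By Lemma~\ref{lem:quotients} and Theorem~\ref{thm:main},
\[
   pq\mid\exp H'\mid\exp(G\wedge G)\mid\exp(G\otimes G)
   \mid p^{\left\lfloor\log_p\frac{c+1}2\right\rfloor}\exp G\mid pq .
\]
Equality holds throughout. This forces $c=2p-1$ and $\exp G=q$, and $[a,b]$ has order $pq$.
\end{proof}

\begin{remark}
For $p\ge5$ and $1\le c\le2p^2-2$, this determines the largest value of $\exp(G\wedge G)$ over the finite groups of exponent $q$ and class at most $c$. It is $q$ for $c\le2p-2$, attained by $C_q\times C_q$, and it is $pq$ for $2p-1\le c\le2p^2-2$.
\end{remark}

\section{Unbounded ratios}\label{sec:unbounded}

In this section $p$ is any prime. Like the examples in \cite{BKW,VL1}, our groups are quotients of the surface group of genus two. We reverse the argument of Section~\ref{sec:central}: we first construct a suitable function, and then realize it as the $q$-th power map of a central extension.

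Let $U$ be a surface group. A function $f$ from $U$ to $\Q_p$ or $\F_p$ is \emph{homogeneous} if it is continuous and $f(g^\alpha)=\alpha f(g)$ for all $g\in U$ and $\alpha\in\Z_p$. A homogeneous function $U\to\Q_p$ is \emph{virtually additive} if it is a homomorphism on some open subgroup. Virtually additive functions form a $\Q_p$-vector space. Any such function $f$ on an open subgroup $V$ extends to one on $U$ by $f(g)=f(g^P)/P$, where $P$ is a power of $p$ with $U^P\le V$.

\subsection{Commuting elements}

\begin{lemma}\label{lem:commuting}
Let $U$ be a surface group and let $g,h\in U$.
\begin{enumerate}
\item If $R$ is an open normal subgroup and $[g,h]\in\Phi(\Phi(R))$, then $\langle g,h\rangle R/R$ is cyclic.
\item If $g\ne1$ and $(g^h)^\alpha=g$ with $\alpha\in\Z_p^\times$, then $\alpha=1$, and $g,h$ lie in a procyclic subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $V=\langle g,h\rangle R$ and suppose that $V/R$ is not cyclic. Then $g,h$ are linearly independent in $\overline V=V/\Phi(V)$. Let $a_i,b_i$ be generators of $V$ as in \eqref{eq:surface}. The bivector $\sum a_i\wedge b_i\in\Lambda^2\overline V$ has rank at least $4$, so $g\wedge h$ is not a multiple of it. Hence some alternating form $\beta$ on $\overline V$ satisfies $\sum\beta(a_i,b_i)=0$ and $\beta(g,h)\ne0$.

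Write $\beta(v,v')=B(v,v')-B(v',v)$ with $B$ bilinear, and let $\Gamma$ be the central extension of $\overline V$ by $\F_p$ with cocycle $B$. The map $V\to\overline V$ lifts to $\Gamma$, and the lift does not kill $[g,h]$. It does kill $\Phi(\Phi(R))$, since $\Phi(\Phi(\Gamma))=1$. This is a contradiction.

For (2), suppose that $V/R$ is noncyclic for some $R$, with $V$ as above. Then $g$ has nonzero image in the free module $V^{\mathrm{ab}}$, so $\alpha=1$ and $[g,h]=1$, contrary to (1). Thus $g$ and $h$ topologically generate a procyclic group, and $g^\alpha=g$. The element $g$ has nonzero image in the abelianization of the last term of the Frattini series of $U$ that contains it. By (S1), $\alpha=1$.
\end{proof}

\subsection{Fixed points of affine actions}

Fix a primitive $\chi:U\to\Z_p$, and let $Y=\chi^{-1}(1)$. Put
\[
   \cO=\F_p[[s]],\qquad K=\F_p((s)),\qquad t=1+s .
\]
A \emph{triangular action} is a continuous affine action $u\cdot x=L(u)x+D(u)$ of $U$ on $K^n$ with the following properties. The entries of $L(u)$ and $D(u)$ lie in $\cO$. The matrix $L(u)$ is upper triangular with diagonal entries $t^{j_1\chi(u)},\dots,t^{j_n\chi(u)}$, for fixed positive integers $j_i$.

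For $g\in Y$, the determinant of $1-L(g)$ is nonzero and independent of $g$. Thus $g$ has a unique fixed point
\[
   x(g)=(1-L(g))^{-1}D(g),
\]
and it depends continuously on $g$.

\begin{lemma}\label{lem:fixed-points}
For every continuous $\eta:Y\to\F_p$, there are a triangular action and an affine function $\psi:K^n\to K$ such that $\psi(x(g))\in\eta(g)+s\cO$ for all $g\in Y$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of all functions $g\mapsto\psi(x(g))$, as the action and $\psi$ vary. By Proposition~\ref{prop:kaplansky}, it is enough to show that $\mathcal E$ is an algebra that separates points.

Represent a triangular action by the matrices $\left(\begin{smallmatrix}L(u)&D(u)\\0&1\end{smallmatrix}\right)$. The Kronecker product of two such representations has the same form, and its fixed vector is $(x(g),1)\otimes(x'(g),1)$. Hence $\mathcal E$ is closed under sums and products. It contains the constants.

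Let $g\ne g'$ be elements of $Y$. Then $g'$ is not a $\Z_p$-power of $g$, so some open subgroup contains $g$ but not $g'$. Join this subgroup to $U$ by a chain with steps of index $p$. We obtain an open subgroup $V_0$ containing $g,g'$ and a continuous homomorphism $\nu:V_0\to\F_p$ with $\nu(g)\ne\nu(g')$. Since $V_0$ needs at least four generators, it has an open subgroup $V$ of index $p$ that contains $g$ and $g'$.

The restriction of $\chi$ to $V$ is primitive. Indeed, the image of the corresponding discrete group has $p$-power index in $\Z$ and is dense in $\Z_p$. Choose generators $a_i,b_i$ of $V$ adapted to $\chi$. The class $\chi\cup\nu$ is pulled back along a cover of degree $p$, so it vanishes modulo $p$. By (S2), $\nu(b_1)=0$.

Let each generator $e$ of $V$ act on $K$ by $x\mapsto t^{\chi(e)}x+\nu(e)$. Then $b_1$ acts trivially, and $a_i,b_i$ act as translations for $i\ge2$. So the relation \eqref{eq:surface} holds in the pro-$p$ group $\cO\rtimes(1+s\cO)$. We get a continuous action
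\[
   v\cdot x=t^{\chi(v)}x+d(v),\qquad d(v)\in\nu(v)+s\cO\qquad(v\in V).
\]
Now let $U$ act by $(u\xi)(u')=\xi(u'u)$ on the affine space of functions $\xi:U\to K$ that satisfy $\xi(vu')=v\cdot\xi(u')$ for $v\in V$. Use as coordinates the values of $\xi$ on right coset representatives of $V$ chosen in $\ker\chi$. The translation parts then have entries in $\cO$, and the linear part of $u$ is $t^{\chi(u)}$ times a permutation matrix. These permutation matrices form a $p$-group, so the action is triangular after a change of basis over $\F_p$.

The fixed points of $g$ and $g'$ satisfy $\xi(1)=-d(g)/s$ and $\xi(1)=-d(g')/s$, respectively. These values differ, so $\mathcal E$ separates $g$ from $g'$.
\end{proof}

\subsection{Lifting homogeneous functions}

We next deform a triangular action so that the fixed point of $g$ can be read off from a high power of $g$.

\begin{proposition}\label{prop:lifting}
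Let $U_1$ be an open subgroup of index $p$ in a surface group $U$, and let $\eta:U\to\F_p$ be a homogeneous function that vanishes on $U_1$. Then $\eta$ is the reduction modulo $p$ of a virtually additive function $U\to\Z_p$.
\end{proposition}

\begin{proof}
Write $U_1=\chi^{-1}(p\Z_p)$ with $\chi$ primitive, and choose generators adapted to $\chi$. Let $L$, $D$, $n$ and $\psi$ be given by Lemma~\ref{lem:fixed-points} for $\eta|_Y$. Let $\mathcal R=\F_p[[s,\sigma]]$, with maximal ideal $\fm$, and put
\[
   \tau=1+\sigma,\qquad \delta=\prod_{i=1}^n(\tau-t^{j_i}),\qquad \delta_0=\delta|_{\sigma=0}\ne0 .
\]
For $g\in Y$ we have $\det(\tau-L(g))=\delta$, so $\delta(\tau-L(g))^{-1}$ has entries in $\mathcal R$.

\emph{Step 1: a deformation.} We construct a continuous representation over $\mathcal R$ of the form
\[
   \theta(u)=\begin{pmatrix}L(u)&\widetilde D(u)\\0&\tau^{\chi(u)}\end{pmatrix},
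   \qquad \widetilde D(u)\equiv\delta_0D(u)\pmod\sigma .
\]
Set $\widetilde D(e)=\delta D(e)$ for each generator $e\ne b_1$, and set
\[
   \widetilde D(b_1)=\delta\,(\tau-L(a_1))^{-1}(1-L(a_1))D(b_1).
\]
The defining relation is $a_1b_1=b_1a_1w$, with $w$ a word in the remaining generators. It holds in the diagonal blocks. In the upper right block it reads
\[
   (\tau-L(a_1))\widetilde D(b_1)
   =\delta\bigl(D(a_1)-L(b_1)L(a_1)D(w)-L(b_1)D(a_1)\bigr).
\]
The right side equals $\delta(1-L(a_1))D(b_1)$, because the original action satisfies the relation. So the relation holds for $\theta$. The upper triangular matrices with diagonal entries in $1+\fm$ form a pro-$p$ group, so $\theta$ is defined on $U$. The congruence modulo $\sigma$ holds on the generators, and therefore everywhere.

For $g\in Y$, the column vector
\[
   v(g)=\begin{pmatrix}\delta(\tau-L(g))^{-1}\widetilde D(g)\\ \delta\end{pmatrix}\in\mathcal R^{n+1}
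\]
satisfies $\theta(g)v(g)=\tau v(g)$, and it is congruent to $(\delta_0^2x(g),\delta_0)$ modulo $\sigma$.

\emph{Step 2: a linear form.} Write $\psi(x)=\psi_1(x)+\psi_0$, with $\psi_1$ linear and $\psi_0\in K$. For $(y,y_0)\in\cO^n\times\cO$, let $\Psi(y,y_0)$ be the coefficient of $s^0$ in
\[
   \delta_0^{-2}\psi_1(y)+\delta_0^{-1}\psi_0y_0 .
\]
Then $\Psi$ is $\F_p$-linear, it vanishes on $s^r\cO^{n+1}$ for some $r\ge1$, and
\begin{equation}\label{eq:Psi}
   \Psi\bigl(v(g)|_{\sigma=0}\bigr)=\eta(g)\qquad(g\in Y).
\end{equation}
Choose a power $P$ of $p$ with $P\ge2n+r$. For a matrix $A\in\operatorname{Mat}_{n+1}(\mathcal R)$, take the coefficient of $\sigma^P$ in the last column of $\delta A$, and let $\phi(A)$ be its image under $\Psi$. The form $\phi$ vanishes on matrices with entries in $\fm^{P+r}$, and hence on those with entries in $\fm^{2(P-n)}$. It follows that
\[
   \lambda(u)=\phi(\theta(u)-1)
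\]
is a continuous homomorphism on the open subgroup $W=\{u:\theta(u)\equiv1\bmod\fm^{P-n}\}$.

\emph{Step 3: evaluation on powers.} If an upper triangular matrix of size at most $n+1$ has its diagonal entries in an ideal $\mathfrak a$, then its $P$-th power has entries in $\mathfrak a^{P-n}$. Indeed, each product of entries that occurs has at most $n$ off-diagonal factors. Since
\[
   \theta(u^P)-1=(\theta(u)-1)^P,
\]
we get $u^P\in W$ for all $u\in U$. We claim that $\lambda(u^P)=\eta(u)$.

If $u\in U_1$, then the diagonal entries of $\theta(u)-1$ lie in $\fm^2$, so $\lambda(u^P)=0=\eta(u)$. If $g\in Y$, then $(\theta(g)-1)^Pv(g)=\sigma^Pv(g)$. The first $n$ columns of $(\theta(g)-1)^P$ vanish modulo $s^{P-n}$, and hence modulo $s^r$. So the last column of $\delta(\theta(g)-1)^P$ is congruent to $\sigma^Pv(g)$ modulo $s^r$. By \eqref{eq:Psi}, $\lambda(g^P)=\eta(g)$. Every $u\notin U_1$ has the form $g^\alpha$ with $g\in Y$ and $\alpha=\chi(u)$, so the claim follows by homogeneity.

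By (S1), $\lambda$ lifts to a continuous homomorphism $\widetilde\lambda:W\to\Z_p$. The function $u\mapsto\widetilde\lambda(u^P)$ is virtually additive and reduces to $\eta$.
\end{proof}

\subsection{The central extension}

Let $\Pi=\langle a_1,b_1,a_2,b_2\rangle$ be the surface group of genus two. Let $\chi_a,\chi_b:\Pi\to\Z_p$ be the exponent sums in $a_1$ and $b_1$, and put
\[
   \omega(g,h)=\chi_a(g)\chi_b(h)-\chi_b(g)\chi_a(h).
\]

\begin{proposition}\label{prop:approximation}
For every $k\ge1$, there is a virtually additive $f:\Pi\to\Q_p$ such that
\begin{equation}\label{eq:defect}
   \varepsilon_f(g,h):=f(g^h)-f(g)-\omega(g,h)\in p^k\Z_p\qquad(g,h\in\Pi).
\end{equation}
\end{proposition}

\begin{proof}
Choose normal subgroups $\Pi=U_0>U_1>\dots>U_{2k}$, each of index $p$ in the preceding one, where $U_{2k}$ is the common kernel of $\chi_a$ and $\chi_b$ modulo $p^k$. The function $f=0$ satisfies \eqref{eq:defect} for $g\in U_{2k}$ and all $h\in\Pi$. Suppose that $f$ satisfies it for $g\in U_{i+1}$. We modify $f$ so that it does so for $g\in U_i$.

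The function $\varepsilon_f$ is homogeneous in $g$. For $g\in U_i$ this gives $p\,\varepsilon_f(g,h)=\varepsilon_f(g^p,h)\in p^k\Z_p$. Thus
\[
   \varepsilon(g,h)=p^{1-k}\varepsilon_f(g,h)\bmod p
\]
defines a continuous function $U_i\times\Pi\to\F_p$. It is homogeneous in $g$, it vanishes for $g\in U_{i+1}$, and it satisfies $\varepsilon(g,hh')=\varepsilon(g,h)+\varepsilon(g^h,h')$. Let $X=U_i\setminus U_{i+1}$. The compact group $\Omega=\Pi\times\Z_p^\times$ then acts on $X\times\F_p$ by
\[
   (g,e)\cdot(h,\alpha)=\bigl((g^h)^\alpha,\ \alpha(e+\varepsilon(g,h))\bigr).
\]

Let $\mathcal S$ be the compact set of triples $(g,h,\alpha)\in X\times\Omega$ with $\alpha\not\equiv1\pmod p$ or $\varepsilon(g,h)\ne0$. If $g\in X$ and $(g^h)^\alpha=g$, then Lemma~\ref{lem:commuting}(2) gives $\alpha=1$, $g^h=g$ and $\omega(g,h)=0$, so the triple is not in $\mathcal S$. By compactness, $\Pi$ has an open normal subgroup $R\le U_{i+1}$ such that $g^{-1}(g^h)^\alpha\notin R$ on $\mathcal S$, and such that $\varepsilon(g,h)$ depends on $g$ only modulo $R$.

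The action descends to $(X/R)\times\F_p$, and the stabilizer of each point of $X/R$ acts trivially on the fibre over that point. Choose one point $gR$ in each orbit on $X/R$. The orbits of the points $(gR,0)$ together form the graph of a function $X/R\to\F_p$. This gives a continuous $\eta:X\to\F_p$ with
\[
   \eta\bigl((g^h)^\alpha\bigr)=\alpha\bigl(\eta(g)+\varepsilon(g,h)\bigr).
\]
Extend $\eta$ by zero on $U_{i+1}$. Then $\eta$ is homogeneous on $U_i$, and $\eta(g^h)-\eta(g)=\varepsilon(g,h)$ for all $g\in U_i$ and $h\in\Pi$.

By Proposition~\ref{prop:lifting}, $\eta$ lifts to a virtually additive $f_1:U_i\to\Z_p$. Extend $f_1$ to a virtually additive function $\Pi\to\Q_p$. Then $f-p^{k-1}f_1$ satisfies \eqref{eq:defect} for $g\in U_i$. Descending induction on $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Put $m=k+2$, and let $f$ be given by Proposition~\ref{prop:approximation} with $m$ in place of $k$. Let $E$ be the pro-$p$ group $\Pi\times\frac12\Z_p$ with multiplication
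\[
   (g,\alpha)(h,\beta)=\bigl(gh,\ \alpha+\beta+\tfrac12\omega(g,h)\bigr).
\]
Then $(g,\alpha)^n=(g^n,n\alpha)$ and $(g,\alpha)^{(h,\beta)}=(g^h,\alpha+\omega(g,h))$. The central element $z=(1,1)$ is a product of two commutators:
\[
   z=[(a_1,0),(b_1,0)]\,[(a_2,0),(b_2,0)].
\]
Define $\mu:E\to\Q_p$ by $\mu(g,\alpha)=\alpha-f(g)$. For $x,y\in E$ and $n\in\Z$,
\begin{equation}\label{eq:mu}
   \mu(x^n)=n\mu(x),\qquad \mu(x^y)-\mu(x)\in p^m\Z_p,\qquad \mu(z)=1 .
\end{equation}

Let $W$ be an open normal subgroup of $\Pi$ on which $f$ is a homomorphism. Choose a power $q\ge p^{m+1}$ of $p$ with $\Pi^q\le W$, and consider the open normal subgroup
\[
   E_0=\{(g,\alpha)\in E: g\in W,\ \chi_a(g)\equiv\chi_b(g)\equiv0\bmod q\}.
\]
On $E_0$ the cocycle $\frac12\omega$ takes values in $p^mq\Z_p$. So $\mu$ induces a continuous homomorphism $\overline\mu$ from $E_0$ to the discrete group $\Q_p/p^mq\Z_p$. Put
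\[
   E_1=\{x\in E_0:\overline\mu(x^y)=\overline\mu(x)\text{ for all }y\in E\},
   \qquad E_2=E_1\cap\ker\overline\mu .
\]
Both subgroups are normal in $E$. They are open, since $E_2$ is the normal core of $\ker\overline\mu$. Moreover, $E_1/E_2$ is central in the finite $p$-group $H=E/E_2$.

The subgroup $E_1$ contains $1\times\frac12\Z_p$, so it is the preimage of an open normal subgroup $R$ of $\Pi$. By \eqref{eq:mu}, it also contains every $q$-th power. Thus $H$ is a central extension of $\Pi/R$, and $\exp(\Pi/R)\mid q$. Since $\mu(z)=1$, the image of $z$ in $H$ has order $p^mq$.

Now let $G=\Pi/\Phi(\Phi(R))$. This is a four-generator finite $p$-group, and $\exp G\mid p^2q$. Let $H_1$ be the image of $E$ in $G\times H$, and let $N$ be the kernel of $H_1\to G$. Then $N\le1\times E_1/E_2$, so $N$ is central.

Suppose that $x,y\in H_1$ and $[x,y]\in N$. By Lemma~\ref{lem:commuting}(1), the images of $x$ and $y$ in $\Pi/R$ generate a cyclic group. Their images in the central extension $H$ therefore commute, and $[x,y]=1$. By Lemma~\ref{lem:quotients}, $N\cap H_1'$ is a quotient of $\B(G)$. It contains the image of $z$, which has order $p^mq=p^k\cdot p^2q$. Hence $p^k\exp G$ divides $\exp\B(G)$, which in turn divides $\exp\M(G)$.
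\end{proof}

\section*{Declaration of AI use}

This paper was written by an AI model (Claude, Anthropic). None of its proofs relies on machine computation.

\end{document}
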